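\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CP}{\mathbb{CP}}

\title[Almost K\"ahler 4-manifolds with $J$-invariant Ricci tensor]
{Almost K\"ahler 4-manifolds with $J$-invariant Ricci tensor and arbitrary Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $(M,\Om)$ be a connected symplectic manifold. A Riemannian metric $g$ and an almost complex structure $J$ such that $\Om=g(J\cdot,\cdot)$ make $M$ an {\it almost K\"ahler manifold}. It is {\it strictly} almost K\"ahler if $J$ is not integrable. For compact $M$, Blair and Ianu\c{s} \cite{BI} showed that the critical points of the total scalar curvature, or equivalently of the energy $\int_M|\na J|^2dV_g$, among $\Om$-compatible metrics are the metrics with $J$-invariant Ricci tensor. They asked whether all of these are K\"ahler. For Einstein metrics this is the Goldberg conjecture \cite{Go}, which Sekigawa \cite{Se} proved for non-negative scalar curvature. The answer to the question of Blair and Ianu\c{s} is negative in dimension at least 6 \cite{DM}. In dimension 4 there are non-compact counter-examples \cite{AAD1,ACG}, but no compact one is known.

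The positive results in dimension 4 that we know of all impose a further condition on the curvature. One group concerns the components $W_2^+$ and $W_3^+$ of the self-dual Weyl tensor, both of which vanish for a K\"ahler metric. Apostolov and Dr\u{a}ghici \cite{AD} assumed $W_2^+=W_3^+=0$, which together with the $J$-invariance of the Ricci tensor is Gray's second curvature condition. They proved integrability unless the Euler characteristic $\chi$ and the signature $\sigma$ are both zero. This exception was removed in \cite{ADK}. Apostolov, Armstrong and Dr\u{a}ghici \cite[Theorem 2]{AAD2} then showed that Gray's third condition suffices:
\begin{equation}\label{G3}
\begin{minipage}{0.85\textwidth}
\it A compact almost K\"ahler 4-manifold with $J$-invariant Ricci tensor and $W_2^+=0$ is K\"ahler.
\end{minipage}
\end{equation}
A second group concerns the scalar curvature $s$. Dr\u{a}ghici \cite{Dr1,Dr2} proved integrability if $s\ge0$ everywhere, and also if $s$ is constant and $c_1\cdot[\Om]\ge0$; see \cite{Kim} for a recent variant.

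Our main result has no pointwise hypothesis other than the Euler--Lagrange equation itself. We write $s^*$ for the star-scalar curvature and $\kappa=\frac12(3s^*-s)$ for the conformal scalar curvature.

\begin{theo}\label{th1}
A compact almost K\"ahler 4-manifold with $J$-invariant Ricci tensor is K\"ahler if any one of the following holds:
\begin{enumerate}
\item[(i)] $c_1\cdot[\Om]\ge0$;
\item[(ii)] more generally, $\int_M(s+\kappa)\,dV_g\ge0$;
\item[(iii)] $5\chi+6\sigma<0$.
\end{enumerate}
\end{theo}

Every compact almost K\"ahler 4-manifold satisfies
\begin{equation}\label{blair}
\int_M(s+\kappa)\,dV_g=8\pi\,c_1\cdot[\Om]+\frac14\int_M|\na J|^2dV_g .
\end{equation}
Thus (ii) says that a non-K\"ahler critical metric has energy less than $-32\pi\,c_1\cdot[\Om]$. Part (i) contains both results of Dr\u{a}ghici. Part (ii) contains the theorem of \cite{AD,ADK}, because a strictly almost K\"ahler 4-manifold satisfying Gray's second condition has $s+\kappa\equiv0$, by the local classification in \cite{AAD1}. We use (\ref{G3}) for the case of equality in (ii), but not for the rest of Theorem \ref{th1}.

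Conditions (i) and (iii) do not involve the metric. They therefore settle the question of Blair and Ianu\c{s} on whole classes of manifolds.

\begin{cor}\label{c1}
Let $(M,\Om)$ be a compact symplectic 4-manifold, oriented by $\Om$. Every compatible metric with $J$-invariant Ricci tensor is K\"ahler in each of the following cases:
\begin{enumerate}
\item[(a)] $c_1(M,\Om)$ is a torsion class;
\item[(b)] as an oriented smooth manifold, $M$ is a rational or ruled surface other than $\CP^2\#k\overline{\CP}{}^2$ with $10\le k\le21$;
\item[(c)] $M=M_0\#k\overline{\CP}{}^2$ with $k>5\chi(M_0)+6\sigma(M_0)$.
\end{enumerate}
If in addition $b_1(M)$ is odd, the energy has no critical point.
\end{cor}

This covers $\CP^2$, $S^2\times S^2$, the K3 surface and the 4-torus with their usual symplectic forms. It also covers any symplectic 4-manifold after sufficiently many blow-ups. On the Kodaira--Thurston manifold the energy was known to have no minimum \cite{LW}; by (a) it has no critical point at all.

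Theorem \ref{th1} is deduced from a description of the zero set of the Nijenhuis tensor. Armstrong \cite{Ar} observed that $5\chi+6\sigma=0$ if this set is empty.

\begin{theo}\label{th2}
Let $(M,g,J,\Om)$ be a compact strictly almost K\"ahler 4-manifold with $J$-invariant Ricci tensor. The zero set of the Nijenhuis tensor is a disjoint union of finitely many non-degenerate zeros of index $+1$ and finitely many embedded connected $J$-holomorphic curves $C_j$. The order of vanishing $k_j$ is constant along $C_j$. Each $C_j$ is either a torus with $C_j^2=0$, or a sphere with $(C_j^2,k_j)=(-2,1)$ or $(-1,3)$. If $p$ is the number of isolated zeros and $q$ is the number of curves with $C_j^2=-2$, then
\begin{equation}\label{count}
5\chi+6\sigma=p+2q .
\end{equation}
Moreover,
\begin{equation}\label{ineq}
\int_M(s+\kappa)\,dV_g+8\pi\sum_jk_j\operatorname{Area}(C_j)<0 .
\end{equation}
\end{theo}

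We do not answer the question of Blair and Ianu\c{s} in full. The case $c_1\cdot[\Om]<0$, $5\chi+6\sigma\ge0$ remains open, and it includes the open case of the 4-dimensional Goldberg conjecture. Corollary \ref{c2} gives further restrictions in this range.

In Section 2 we derive the equations satisfied by the Nijenhuis tensor $N$. Identities (\ref{main}) and (\ref{divX}) there are 4-dimensional versions of the local identities behind Sekigawa's integral formula; compare \cite{AA,ADM,Dr1}. The new observation is that the remainder in (\ref{divX}) is still a sum of squares after the vector field is divided by $|N|^2$. In Section 3 we study the zeros of $N$ by a weighted rescaling. Section 4 contains the proofs of the global results.

\section{The Nijenhuis tensor and the $J$-invariance of the Ricci tensor}

\subsection{The canonical connection}

We refer to \cite[Section 2]{AAD2} and \cite{Ga} for the standard facts in this subsection. Let $e_1,e_2$ be a local unitary frame of $T=T^{1,0}M$, with dual coframe $\theta^1,\theta^2$, so that $\Om=i\,\theta^j\wedge\bar\theta^j$. Repeated indices are summed, $\theta^{12}=\theta^1\wedge\theta^2$, and $K$ is the canonical bundle. The canonical Hermitian connection $D=\na-\frac12J(\na J)$ has torsion of type $(0,2)$:
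\begin{equation}\label{str}
d\theta^i=-\om^i_j\wedge\theta^j+N^i\,\bar\theta^{12},\qquad \om^i_j=-\overline{\om^j_i}.
\end{equation}
Up to a constant factor, the section $N$ of $T\otimes K^{-1}$ is the Nijenhuis tensor. We put $n=|N|$. A frame is {\it adapted} at a point if $N^1=0$ and $N^2=n$ there. Indices after a comma denote $D$-derivatives. Since the torsion is trace-free, the Riemannian divergence of $X=X^je_j$ is $X^j_{,j}$.

With $\beta=N^j\bar\theta^j$ one has $\na\Om=-2i\,\beta\otimes\bar\theta^{12}+\mbox{conj.}$ Hence
$$s^*-s=\tfrac12|\na J|^2=8n^2,\qquad \kappa-s=12n^2 .$$
Let $R^i_j$ be the curvature forms of $D$, with $(1,1)$-parts $R^i_{jk\bar l}\,\theta^k\wedge\bar\theta^l$, and put $P_{k\bar l}=R^j_{jk\bar l}$. The Chern form $iR^j_j$ represents $2\pi c_1$, and its inner product with $\Om$ is $\frac14(s+s^*)$. This gives (\ref{blair}) and
\begin{equation}\label{trace}
P_{1\bar1}+P_{2\bar2}+n^2=\tfrac14(s+\kappa).
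\end{equation}

Differentiating (\ref{str}) gives the first Bianchi identity
\begin{equation}\label{bianchi}
R^i_j\wedge\theta^j=DN^i\wedge\bar\theta^{12}
+N^i\,\theta^{12}\wedge(\bar N^1\bar\theta^2-\bar N^2\bar\theta^1).
\end{equation}
Its $(2,1)$-part, together with $R^i_{jk\bar l}=\overline{R^j_{il\bar k}}$, shows that in an adapted frame
\begin{equation}\label{B}
R^1_{21\bar2}=R^1_{12\bar2}=:B\in\mathbb R,\qquad R^2_{21\bar1}=B+n^2 .
\end{equation}

\subsection{The Ricci identities}

\begin{Lemma}\label{lem1}
The Ricci tensor is $J$-invariant if and only if
\begin{equation}\label{DN}
DN^i=\psi\,\theta^i+A_{ik}\,\bar\theta^k
\end{equation}
for a section $\psi$ of $K^{-1}$, where $A_{ik}=N^i_{,\bar k}$. In this case the $(0,2)$- and $(2,0)$-parts of $R^i_j$ are $\psi\,\delta^i_j\,\bar\theta^{12}$ and $-\bar\psi\,\delta^i_j\,\theta^{12}$.
\end{Lemma}
\noindent{\it Proof:} The difference $\na-D$ takes values in $\Lambda^+M$. So $\na$ and $D$ induce the same connection on $\Lambda^-M=\mathfrak{su}(T)$, whose curvature is the trace-free part of $(R^i_j)$. The Ricci tensor is $J$-invariant exactly when this curvature has type $(1,1)$. By the $(1,2)$-part of (\ref{bianchi}), the $(0,2)$-part of $R^i_j$ is $N^i_{,j}\,\bar\theta^{12}$. $\square$

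\medskip
From now on the Ricci tensor is $J$-invariant. Write $D\psi=\psi_j\theta^j+\psi_{\bar j}\bar\theta^j$, and put
$$w=A_{21}-A_{12},\qquad Q=A_{ik}\bar A_{ki}=|A|^2-|w|^2 .$$
Here $w$ is a section of $K^{-2}$. The Riemannian curvature acts on $\Om$ through the 2-form
$D\beta=\psi\,\theta^j\wedge\bar\theta^j+w\,\bar\theta^{12}+n^2\theta^{12}$.
Thus $\psi$ and $w$ are, up to non-zero constants, the components $W_2^+$ and $W_3^+$.

\begin{Lemma}\label{lem2}
Put $V^i=3\bar\psi N^i+A_{ik}\bar N^k$. Then
\begin{gather}
\psi_1=-V^2,\qquad\psi_2=V^1,\label{Dpsi}\\
A_{il,k}=\psi_{\bar l}\,\delta_{ik}+R^i_{jk\bar l}N^j+P_{k\bar l}N^i,\label{DA}\\
8|\psi|^2+6\re(\psi_{\bar k}\bar N^k)+Q+2P_{j\bar k}N^j\bar N^k=0.\label{main}
\end{gather}
\end{Lemma}
\noindent{\it Proof:} The exterior covariant derivative of (\ref{DN}) is
$$R^i_jN^j+R^j_jN^i=D\psi\wedge\theta^i+\psi N^i\bar\theta^{12}
+DA_{ik}\wedge\bar\theta^k+A_{ik}\bar N^k\theta^{12}.$$
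By Lemma \ref{lem1}, the $(2,0)$-part of the left side is $-3\bar\psi N^i\theta^{12}$. This gives (\ref{Dpsi}). The $(1,1)$-part gives (\ref{DA}).

The $(2,0)$-part of $D^2\psi=R^j_j\psi$ reads
$V^i_{,i}+\psi_{\bar k}\bar N^k=-2|\psi|^2$. On the other hand,
$$V^i_{,i}=3\overline{\psi_{\bar i}}N^i+6|\psi|^2+A_{ik,i}\bar N^k+Q .$$
By (\ref{DA}) and (\ref{B}), $A_{ik,i}\bar N^k=2\psi_{\bar k}\bar N^k+2P_{j\bar k}N^j\bar N^k$, and (\ref{main}) follows. $\square$

\subsection{Two divergence formulas}

Let $Z$ be the zero set of $N$. The section $N^\perp=\bar N^2e_1-\bar N^1e_2$ of $T\otimes K^2$ does not depend on the frame. Therefore
$$X=wN^\perp-2\bar\psi N,\qquad Y=n^{-2}\psi^2N^\perp$$
are complex vector fields on $M$ and on $M\setminus Z$, respectively. Put $H=\frac12(|A|^2+|w|^2)$. On $M\setminus Z$ define, in an adapted frame,
$$F=|A_{12}|^2+\tfrac12|A_{11}|^2+\tfrac12|A_{22}+2\bar\psi|^2 .$$

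\begin{prop}\label{prop1}
On $M\setminus Z$ we have, for every $\varepsilon>0$,
\begin{gather}
\re\dv\frac{X}{n^2+\varepsilon}
=\frac{n^2}{n^2+\varepsilon}\cdot\frac{s+\kappa}{4}
+\frac{n^2F+\varepsilon H}{(n^2+\varepsilon)^2},\label{key}\\
\dv Y=-2|\psi|^2-2\psi(A_{22}+2\bar\psi)-n^{-2}\psi^2\bar A_{12}.\label{divY}
\end{gather}
\end{prop}
\noindent{\it Proof:} We compute at a point where the frame is adapted. From (\ref{DA}) and (\ref{B}),
$$w_{,1}=A_{21,1}-A_{12,1}=n(P_{1\bar1}+n^2)-\psi_{\bar2}.$$
We also have $(N^\perp)^j_{,j}=\bar w$ and $\dv(\bar\psi N)=n\overline{\psi_{\bar2}}+2|\psi|^2$. Hence
$$\re\dv X=n^2(P_{1\bar1}+n^2)+|w|^2-3n\re\psi_{\bar2}-4|\psi|^2 .$$
By (\ref{main}), the last two terms add up to $\frac12Q+n^2P_{2\bar2}$. With (\ref{trace}) we get
\begin{equation}\label{divX}
\re\dv X=\tfrac14n^2(s+\kappa)+H .
\end{equation}
Next, (\ref{DN}) gives $(n^2)_{,1}=n\bar A_{21}$ and $(n^2)_{,2}=n(\psi+\bar A_{22})$. Thus
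\begin{align*}
n^{-2}\re X(n^2)&=|A_{21}|^2-\re(A_{12}\bar A_{21})-2|\psi|^2-2\re(\psi A_{22}),\\
H&=|A_{21}|^2-\re(A_{12}\bar A_{21})+|A_{12}|^2+\tfrac12|A_{11}|^2+\tfrac12|A_{22}|^2 .
\end{align*}
Subtracting, we find $\re X(n^2)=n^2(H-F)$. Together with (\ref{divX}), this proves (\ref{key}). Finally,
$$\dv Y=2n^{-1}\psi\psi_1+n^{-2}\psi^2(\bar w-\bar A_{21}),$$
and $\psi_1=-n(3\bar\psi+A_{22})$ by (\ref{Dpsi}). $\square$

\section{The zeros of the Nijenhuis tensor}

In this section $N\not\equiv0$. By (\ref{DN}) and (\ref{Dpsi}), the pair $S=(N,\psi)$ satisfies
\begin{equation}\label{CR}
D^{1,0}S=\mathcal L S
\end{equation}
for a smooth real-linear bundle map $\mathcal L$. Differentiating and commuting derivatives gives, locally, $|D^*DS|\le\mathrm{const}\,(|S|+|DS|)$. By Aronszajn's theorem \cite{Aro}, $S$ vanishes to infinite order at no point. The same holds for $N$, since $\psi$ is a component of $DN$. Under Gray's third condition, unique continuation for $N$ was established in \cite{AAD2}.

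\subsection{The leading term}

Fix a zero $o$ of $N$, of order $k\ge1$. We use $D$-geodesic coordinates $z=(z^1,z^2)=(x,y)\in\mathbb C^2$ centred at $o$, and the unitary frame that is parallel along radial geodesics. If $\mathcal E$ is the Euler vector field of the coordinates, then
\begin{equation}\label{radial}
\theta^i=dz^i+O(|z|),\quad\om^i_j=O(|z|),\quad
\theta^i(\mathcal E)=z^i,\quad\om^i_j(\mathcal E)=0 .
\end{equation}

\begin{Lemma}\label{lem3}
Either $o$ is a non-degenerate zero of index $+1$, or, after a unitary change of coordinates,
\begin{equation}\label{deg}
N^1=O(|z|^{k+1}),\quad N^2=c\,\bar x^k+O(|z|^{k+1}),\quad\psi=O(|z|^k),\qquad c\ne0 .
\end{equation}
In both cases $w$ does not vanish identically near $o$.
\end{Lemma}
\noindent{\it Proof:} Suppose first that $k=1$. At $o$, equation (\ref{main}) reads $Q=-8|\psi|^2$. That is, $|w|^2=|A|^2+8|\psi|^2$, which is positive. The linearization $z\mapsto\psi z+A\bar z$ of $N$ has real determinant
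$$\det\begin{pmatrix}\psi I&A\\ \bar A&\bar\psi I\end{pmatrix}
=|\psi|^4-|\psi|^2Q+|\det A|^2=9|\psi|^4+|\det A|^2\ge0 .$$
If this vanishes, then $\psi=0$ and we can arrange $A_{12}=A_{22}=0$. Then $0=Q=|A_{11}|^2$, which gives (\ref{deg}).

Now let $k\ge2$. Let $\hat N$ be the Taylor term of degree $k$ of $N$, and $\hat\psi,\hat w$ those of degree $k-1$ of $\psi,w$. By (\ref{DN}), $\partial\hat N^i/\partial z^j=\hat\psi\,\delta^i_j$. Hence
\begin{equation}\label{lead}
\hat N^i=\hat\psi\,z^i+h^i
\end{equation}
with $\hat\psi$ and $h^i$ antiholomorphic. Write $h^i_j=\partial h^i/\partial\bar z^j$ and $w_0=h^2_1-h^1_2$. By Euler's identity, the part of (\ref{main}) of bidegree $(k-1,k-1)$ is
\begin{equation}\label{flat}
\big(8+6(k-1)+(k-1)^2\big)|\hat\psi|^2+\sum_{i,j}|h^i_j|^2=|w_0|^2 .
\end{equation}
Since $\hat N\ne0$, we have $w_0\ne0$. The quotients $h^i_j/w_0$ are bounded, so they are constants $c_{ij}$, not all zero. Then $dw_0\wedge c_{ij}\,d\bar z^j=0$ for $i=1,2$, and $dw_0\neq0$. After a unitary change of coordinates, therefore, $h^i=c_i\bar x^k$. Now (\ref{flat}) gives $\hat\psi=0$ and $c_1=0$. This proves (\ref{deg}), and $\hat w=w_0\ne0$. $\square$

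\subsection{Degenerate zeros lie on curves}

We show that a zero of type (\ref{deg}) is never isolated. The following algebraic lemma describes the limits of our equations under weighted dilations. Subscripts $\xi,\bar\xi,y,\bar y$ denote partial derivatives.

\begin{Lemma}\label{lem4}
Give $\xi,\bar\xi$ the weight $\ga>1$, and $y,\bar y$ the weight $1$. Let $u,v,\psi$ be polynomials in these variables, homogeneous of weights $(k+1)\ga-1$, $k\ga$, $k\ga-1$. Let $\Gamma$ be a polynomial in $y,\bar y$. Suppose that
\begin{gather}
u_\xi=v_y=\psi,\qquad u_y=\Gamma v,\qquad v_\xi=\psi_\xi=\psi_y=0,\label{lin}\\
8|\psi|^2+6\re(\psi_{\bar\xi}\,\bar u+\psi_{\bar y}\,\bar v)
+|u_{\bar\xi}|^2+|v_{\bar y}|^2+2\re(u_{\bar y}\,\overline{v_{\bar\xi}})=0.\label{quad}
\end{gather}
Suppose also that $\bar\xi^k$ has coefficient $1$ in $v$, and that $u$ has no term $y^{\ga-1}\bar\xi^k$. Then $u=\psi=\Gamma=0$ and $v=\bar\xi^k$.
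\end{Lemma}
\noindent{\it Proof:} By (\ref{lin}) and the weights,
$$u=\psi\xi+\bar\alpha\,\bar\xi^k+\cdots,\qquad v=\bar\xi^k+\cdots,\qquad
\psi=a\,\bar y^{\ga-1}\bar\xi^{k-1}+\cdots .$$
The dots stand for terms independent of $\xi$ and of lower degree in $\bar\xi$. Here $a$ is a constant, and $\alpha(y,\bar y)$ is homogeneous of degree $\ga-1$ with no term $\bar y^{\ga-1}$. Both vanish if $\ga$ is not an integer. The coefficient of $\bar\xi^k$ in $u_y=\Gamma v$ gives $\Gamma=(\bar\alpha)_y$.

Regard $\xi,\bar\xi,y,\bar y$ as independent variables. The coefficient of $\xi^k$ in (\ref{quad}) is
\begin{equation}\label{top}
(k+3)(\alpha\,\psi_{\bar\xi}+\psi_{\bar y})+\alpha_y\,v_{\bar\xi}=0 .
\end{equation}
The coefficient of $\bar\xi^{k-1}$ in (\ref{top}) determines $\alpha_y$, and we get
$$\alpha=\lambda\,y\,\bar y^{\ga-2},\qquad\lambda=-\frac{(k+3)(\ga-1)}{k}\,a .$$

Suppose that $a\ne0$, so that $m=\ga-1$ is a positive integer. Since $v-\psi y$ is antiholomorphic, the terms of (\ref{top}) containing $y$ give $(k+4)\lambda\,\psi_{\bar\xi}=0$. This forces $k=1$. Then $\lambda=-4ma$ and
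$$\psi=a\bar y^m,\qquad v=\bar\xi+ay\bar y^m+a'\bar y^{m+1},\qquad
u=\psi\xi+\bar\lambda\,\bar y\,y^{m-1}\bar\xi+u_0(y,\bar y).$$
From $u_y=\Gamma v$, the coefficient of $y^m\bar y^{m+1}$ in $u_0$ is $-4(m-1)|a|^2$. At $\xi=\bar\xi=0$, the coefficient of $|y|^{2m}$ in (\ref{quad}) is therefore
$$\big(8+6m+16m^2+m^2-8(m^2-1)\big)|a|^2+(m+1)^2|a'|^2 .$$
This is positive, a contradiction.

Hence $a=0$ and $\alpha=\Gamma=0$, and (\ref{top}) gives $\psi_{\bar y}=0$. No power of $\bar\xi$ has weight $k\ga-1$, so $\psi=0$. Thus $u$ and $v$ are antiholomorphic, and
$$|u_{\bar\xi}|^2+|v_{\bar y}|^2+2\re(u_{\bar y}\,\overline{v_{\bar\xi}})=0 .$$
Each of $u_{\bar\xi},v_{\bar y},u_{\bar y}$ has degree at most $k-1$ in $\bar\xi$ and weight greater than $(k-1)\ga$. So each is divisible by $\bar y$. Setting $y=0$ and leaving $\bar y$ free, we get $k\xi^{k-1}u_{\bar y}=0$. Hence $u_{\bar y}=0$, and then $u_{\bar\xi}=v_{\bar y}=0$. $\square$

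\medskip
Consider a monomial in the Taylor series at $o$ of a function or a 1-form. Its {\it normal degree} $j$ is the number of its factors among $x,\bar x,dx,d\bar x$. Its {\it tangential degree} $l$ is the number of its factors among $y,\bar y,dy,d\bar y$. We attach integers $j_0,l_0$ to five objects:
$$\begin{array}{c|ccccc}
&\theta^1&\om^1_2&N^1&N^2&\psi\\ \hline
j_0&1&1&k+1&k&k\\
l_0&0&1&1&0&1
\end{array}$$

\begin{Lemma}\label{lem5}
In case {\rm(\ref{deg})}, every monomial occurring in one of these five objects has normal degree at least the corresponding $j_0$.
\end{Lemma}
\noindent{\it Proof:} Call an occurring monomial {\it bad} if $j<j_0$, and suppose that bad monomials exist. By (\ref{radial}) and (\ref{deg}), each of them has $(l+l_0)/(j_0-j)>1$. These ratios have bounded denominators, so they attain a minimum $\ga>1$.

Give a monomial the weight $j\ga+l$. Then every monomial of each object has weight at least $j_0\ga-l_0$. Denote by $\hat\theta,\hat\om,\hat N^1,\hat N^2,\hat\psi$ the parts of exactly this weight. At least one of them contains a bad monomial. The forms $\hat\om$ and $\hat\theta-dx$ involve only $y,\bar y,dy,d\bar y$.

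Let $\delta_t(x,y)=(t^\ga x,ty)$. By Taylor's theorem, the five objects, pulled back by $\delta_t$ and divided by $t^{j_0\ga-l_0}$, converge smoothly on compact sets to the hatted ones as $t\to0$. Also $t^{-1}\delta_t^*\theta^2\to dy$ and $\delta_t^*\om^i_j\to0$. By (\ref{Dpsi}), $\psi_j=O(n)$. So (\ref{str}), (\ref{DN}) and (\ref{Dpsi}) give in the limit
\begin{align*}
d\hat\theta&=-\hat\om\wedge dy,&
d\hat N^1+\hat N^2\hat\om&=\hat\psi\,\hat\theta+\hat A_{11}\overline{\hat\theta}+\hat A_{12}\,d\bar y,\\
d\hat\psi&=\hat\psi_{\bar1}\overline{\hat\theta}+\hat\psi_{\bar2}\,d\bar y,&
d\hat N^2&=\hat\psi\,dy+\hat A_{21}\overline{\hat\theta}+\hat A_{22}\,d\bar y .
\end{align*}
The forms $\hat\theta,dy$ and their conjugates are a coframe. Hence the new coefficients are the limits of $A_{11},A_{12},A_{21},A_{22},\psi_{\bar1},\psi_{\bar2}$, rescaled with the respective weights
$$k\ga-1,\quad(k+1)\ga-2,\quad(k-1)\ga,\quad k\ga-1,\quad(k-1)\ga-1,\quad k\ga-2 .$$
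All terms of (\ref{main}) then have weight $2k\ga-2$, except for the curvature term, which is $O(t^{2k\ga})$. So the limits satisfy (\ref{main}) without its curvature term.

Choose a homogeneous polynomial $b(y,\bar y)$ of degree $\ga-1$ such that $\hat\om=db-\Gamma\,dy$ for some polynomial $\Gamma$; take $b=0$ if $\ga$ is not an integer. The form $\hat\theta+b\,dy$ is closed. It equals $d\xi$, where $\xi-x$ is homogeneous of degree $\ga$ in $y,\bar y$. Put
$$u=c^{-1}(\hat N^1+b\hat N^2),\qquad v=c^{-1}\hat N^2 .$$
These are the components of $c^{-1}\hat N$ in the coframe $(d\xi,dy)$. The contractions $\psi_{\bar k}\bar N^k$ and $A_{ik}\bar A_{ki}$ are unaffected by this change of coframe. Thus $u$, $v$, $c^{-1}\hat\psi$ satisfy (\ref{lin}) and (\ref{quad}). If $\ga$ is an integer, we may add a multiple of $y^{\ga-1}$ to $b$, and we use this freedom to remove the term $y^{\ga-1}\bar\xi^k$ from $u$.

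By Lemma \ref{lem4}, $u=\hat\psi=\Gamma=0$ and $v=\bar\xi^k$. The field $\mathcal E$ is invariant under $\delta_t$, so (\ref{radial}) gives $\hat\om(\mathcal E)=0$ and $\hat\theta(\mathcal E)=x$. As $\hat\om=db$, the first equation gives $b=0$. The second then gives $\xi=x$. The five hatted objects are thus $dx,0,0,c\bar x^k,0$. None contains a bad monomial, a contradiction. $\square$

\begin{prop}\label{prop2}
In case {\rm(\ref{deg})}, the set $Z$ is near $o$ an embedded $J$-holomorphic curve $C$. At every point of $C$, {\rm(\ref{deg})} holds with the same $k$, and the plane $\{x=0\}$ is tangent to $C$. The subbundle $T^{1,0}C\subset T|_C$ is $D$-parallel along $C$.
\end{prop}
\noindent{\it Proof:} Let $U=(S,DS,\dots,D^{k-1}S)$. Differentiating (\ref{CR}) and commuting derivatives, we get $|D^{1,0}U|\le\mathrm{const}\,|U|$ near $o$. Let $f$ be the component $N^2_{,\bar1\dots\bar1}$ of $U$, with $k-1$ derivatives. At $o$ we have $df=k!\,c\,d\bar x$, so $C=\{f=0\}$ is a smooth surface near $o$.

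By Lemma \ref{lem5}, the restriction of $U$ to $\{x=0\}$ vanishes to infinite order at $o$. Hence $C$ has contact of infinite order with $\{x=0\}$, and $U|_C$ also vanishes to infinite order at $o$.

We have $\partial f=O(|U|)$ and $\bar\partial f\ne0$. So the angle between $TC$ and the complex line $\ker\bar\partial f$ is $O(|U|)$. Let $\zeta$ be an isothermal coordinate on $C$, oriented by $\Om$. The $(0,1)$-part of $\partial/\partial\zeta$ with respect to $J$ is then $O(|U|)$. Therefore
$$|\partial U/\partial\zeta|\le\mathrm{const}\,|U|\quad\mbox{on }C .$$
By the Carleman similarity principle \cite[Section 2]{FHS}, a vector-valued function that satisfies this inequality and has a zero of infinite order vanishes near that zero. So $U|_C=0$. In particular $\partial f=0$ on $C$, and $C$ is $J$-holomorphic.

Thus $N$ and $\psi$ vanish to order at least $k$ along $C$. By (\ref{deg}), continuity and Taylor's formula, $n$ is comparable with $\operatorname{dist}(\cdot,C)^k$ near $o$. So $Z=C$ there. Every point of $C$ is a non-isolated zero of order $k$, and Lemma \ref{lem3} gives (\ref{deg}) at that point.

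Finally, by Lemma \ref{lem5} the restriction of $\theta^1$ to $C$ vanishes to infinite order at $o$. Since $\om^1_2=0$ at $o$, the second fundamental form of $T^{1,0}C$ vanishes at $o$. The same argument applies at every point of $C$. $\square$

\subsection{The topology of the curves}

\begin{prop}\label{prop3}
Let $C$ be a compact connected curve of zeros of $N$, of order $k$. Then $C$ is a torus with $C^2=0$, or a sphere with $(C^2,k)=(-2,1)$ or $(-1,3)$. In all cases $2K\cdot C=(k-1)C^2$.
\end{prop}
\noindent{\it Proof:} Let $\nu$ be the normal bundle of $C$ and $\mathfrak g$ its genus. The leading coefficient $c$ in (\ref{deg}) is a nowhere vanishing section of $\nu^k\otimes K^{-1}\otimes T^{1,0}C$. Together with the adjunction formula, this gives
\begin{equation}\label{degree}
kC^2-K\cdot C=2\mathfrak g-2=C^2+K\cdot C .
\end{equation}
So $2K\cdot C=(k-1)C^2$ and $(k+1)C^2=4(\mathfrak g-1)$. It remains to exclude $\mathfrak g\ge2$, which we now assume.

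By (\ref{Dpsi}) and (\ref{deg}), $D^{1,0}\psi$ vanishes to order at least $2k\ge k+1$ along $C$. Hence the term of order $k$ of $\psi$ along $C$ is $\phi\,\bar x^k$, for a section $\phi$ of $\nu^k\otimes K^{-1}$. Moreover, $D^{1,0}\phi=0$ along $C$. Indeed, commuting derivatives in $D^{k+1}\psi$ only produces terms with a factor $N$ or $D^j\psi$, $j<k$, and these vanish on $C$. Thus $\bar\phi$ is a holomorphic section of a line bundle of degree $2-2\mathfrak g<0$. So $\phi=0$, and $\psi$ vanishes to order at least $k+1$ along $C$.

Fix $o\in C$ and use the coordinates (\ref{radial}). The terms of degree $k+1$ of $\psi$ and of $N^1$ depend only on $x,\bar x$; for $N^1$ this follows from Lemma \ref{lem5}. Therefore
$$\psi_{\bar2},\ A_{12}=O(|z|^{k+1}),\qquad\psi_{\bar1},\ A_{11},\ A_{22}=O(|z|^k),\qquad
A_{21}=kc\,\bar x^{k-1}+O(|z|^k).$$
The connection terms in $A_{12,1}$ do not involve $A_{21}$. So (\ref{DA}) gives
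$\partial A_{12}/\partial x=Bc\,\bar x^k+O(|z|^{k+1})$, where $B$ is as in (\ref{B}), evaluated at $o$. On the line $y=0$ we thus have
$$A_{12}=Bc\,x\bar x^k+c'\bar x^{k+1}+O(|x|^{k+2}).$$
Take the terms of degree $2k$ in (\ref{main}) on this line, discard $|A_{11}|^2+|A_{22}|^2\ge0$, and average over $\arg x$. The result is
$$kB+P_{2\bar2}\le0\quad\mbox{at every point of }C .$$
Since $T^{1,0}C$ is parallel, the curvature of $\nu$ is $R^1_1|_C=B\,\theta^2\wedge\bar\theta^2$. The curvature of $K^{-1}|_C$ is $P_{2\bar2}\,\theta^2\wedge\bar\theta^2$. Integration over $C$ gives $kC^2-K\cdot C\le0$, which contradicts (\ref{degree}). $\square$

\section{Integrability in the compact case}

\noindent{\bf Proof of Theorem \ref{th2}:} The description of $Z$ follows from Lemma \ref{lem3}, Propositions \ref{prop2} and \ref{prop3}, and compactness.

As in \cite{Ar}, the Euler number of $T\otimes K^{-1}$ is $c_2+2c_1^2=5\chi+6\sigma$. Each isolated zero contributes $1$ to it. Now let $C$ be a curve of order $k$. On a tubular neighbourhood of $C$, identify $T\otimes K^{-1}$ with the pull-back of
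$$(\nu\otimes K^{-1})\oplus(T^{1,0}C\otimes K^{-1}).$$
By (\ref{deg}), $N$ is homotopic to $(0,c\,\bar x^k)$ through sections with no zeros off $C$. Perturb the first component by a transverse section of $\nu\otimes K^{-1}$ over $C$, a bundle of degree $C^2-K\cdot C$. Since $x\mapsto\bar x^k$ has degree $-k$, the contribution of $C$ is
$$-k(C^2-K\cdot C)=\tfrac12k(k-3)\,C^2 .$$
This is $0$ for the tori and the $(-1)$-spheres, and $2$ for the $(-2)$-spheres. This proves (\ref{count}).

Next, integrate (\ref{key}) over $M$. The set $Z$ has measure zero and $X/(n^2+\varepsilon)$ is smooth, so the left side integrates to zero. Let $\varepsilon\to0$. The term $\varepsilon H/(n^2+\varepsilon)^2$ tends to zero uniformly on compact subsets of $M\setminus Z$. Near an isolated zero it is dominated by the integrable function $H/(4n^2)$, so these points contribute nothing. Near a curve $C$ of order $k$ we have, up to factors $1+O(|x|)$,
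$$H=k^2|c|^2|x|^{2k-2},\qquad n^2=|c|^2|x|^{2k},\qquad dV_g=i\,dx\wedge d\bar x\wedge\Om|_C,$$
where $x$ is a unitary fibre coordinate on $\nu$. For every $r>0$,
$$\lim_{\varepsilon\to0}\int_{|x|<r}
\frac{\varepsilon k^2|c|^2|x|^{2k-2}}{(|c|^2|x|^{2k}+\varepsilon)^2}\;i\,dx\wedge d\bar x=2\pi k .$$
So $C$ contributes $2\pi k\operatorname{Area}(C)$. Dominated and monotone convergence apply to the other two terms, and we obtain
\begin{equation}\label{exact}
\int_M(s+\kappa)\,dV_g+8\pi\sum_jk_j\operatorname{Area}(C_j)
=-4\int_{M\setminus Z}\frac{F}{n^2}\,dV_g\le0 .
\end{equation}

Suppose that equality holds, so that $F\equiv0$. Then (\ref{divY}) becomes $\dv Y=-2|\psi|^2$. At distance $r$ from $Z$, the length $|Y|=|\psi|^2/n$ is $O(r^{-1})$ near an isolated zero and $O(r^k)$ near a curve of order $k$. The flux of $Y$ through the boundary of the $r$-neighbourhood of $Z$ therefore tends to zero with $r$. Hence $\psi\equiv0$, that is, $W_2^+=0$. By (\ref{G3}) the structure is K\"ahler, contrary to our assumption. This proves (\ref{ineq}). $\square$

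\medskip
\noindent{\bf Proof of Theorem \ref{th1}:} Suppose that the structure is not K\"ahler. Then (\ref{count}) excludes (iii), and (\ref{ineq}) excludes (ii). By (\ref{blair}), condition (i) would give $\int_M(s+\kappa)\,dV_g>0$, which already contradicts (\ref{exact}). $\square$

\medskip
\noindent{\bf Proof of Corollary \ref{c1}:} In case (a) we have $c_1\cdot[\Om]=0$. Each blow-up lowers $5\chi+6\sigma$ by one, which gives (c).

For (b), recall that $c_1\cdot[\Om]>0$ for every symplectic form on a rational or ruled surface with $2\chi+3\sigma\ge0$ (see \cite[Proposition 3]{Kim}, where this is credited to LeBrun). This covers $S^2\times S^2$, the manifolds $\CP^2\#k\overline{\CP}{}^2$ with $k\le9$, and the $S^2$-bundles over the torus. For $\CP^2\#k\overline{\CP}{}^2$ we have $5\chi+6\sigma=21-k$. For a minimal ruled surface of genus $h\ge1$ blown up $k$ times, we have $5\chi+6\sigma=20(1-h)-k$. So Theorem \ref{th1}(iii) covers the remaining cases.

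The last assertion holds because a compact K\"ahler manifold has even $b_1$. $\square$

\medskip
We end with some restrictions on a possible counter-example in the range that Theorem \ref{th1} leaves open. For Einstein metrics, the condition $W_3^+=0$ is known to imply integrability \cite{AA}.

\begin{cor}\label{c2}
Let $(M,g,J,\Om)$ be a compact strictly almost K\"ahler 4-manifold with $J$-invariant Ricci tensor.
\begin{enumerate}
\item[(a)] If $W_3^+=0$, then $N$ has no zeros and $5\chi+6\sigma=0$.
\item[(b)] If $\chi\ne0$, then the isometry group of $g$ is finite.
\item[(c)] If $g$ is Einstein, then $N$ has exactly $5\chi+6\sigma>0$ zeros, all non-degenerate.
\end{enumerate}
\end{cor}
\noindent{\it Proof:} (a) This follows from the last assertion of Lemma \ref{lem3} and from (\ref{count}).

(b) Otherwise a circle acts non-trivially by isometries. It preserves the harmonic form $\Om$, hence also $J$, and it has a fixed point because $\chi\ne0$. A symplectic circle action with a fixed point on a compact 4-manifold is Hamiltonian \cite{Mc}. At a suitable extremum of the Hamiltonian, the weights $a_1,a_2$ of the action on $T$ are non-negative and not both zero. The first non-zero Taylor term of $N$ at this point is invariant and has the form (\ref{lead}), possibly with $k=0$. But each monomial of $(\hat\psi z^i+h^i)\,e_i\otimes\bar\theta^{12}$ has weight at least $a_1+a_2>0$, a contradiction.

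(c) We have $s<0$ by \cite{Se}. At a zero of $N$, the Chern form equals the image of $\Om$ under the Riemannian curvature operator \cite[Section 2.3]{AAD2}. For an Einstein metric its $J$-invariant part there is $\frac s4\Om$. A curve of zeros would thus have $K\cdot C>0$, whereas $K\cdot C\le0$ by Proposition \ref{prop3}. So all zeros are non-degenerate, and (\ref{count}) counts them. Finally, $5\chi+6\sigma=\chi+2(2\chi+3\sigma)$ is positive by the Gauss--Bonnet formula and the Hitchin--Thorpe inequality. $\square$

\begin{thebibliography}{99}

\bibitem{AA} V. Apostolov and J. Armstrong, {\it Symplectic 4-manifolds with Hermitian Weyl tensor}, Trans. Amer. Math. Soc. {\bf 352} (2000), 4501--4513.

\bibitem{AAD1} V. Apostolov, J. Armstrong and T. Dr\u{a}ghici, {\it Local rigidity of certain classes of almost K\"ahler 4-manifolds}, Ann. Global Anal. Geom. {\bf 21} (2002), 151--176.

\bibitem{AAD2} V. Apostolov, J. Armstrong and T. Dr\u{a}ghici, {\it Local models and integrability of certain almost K\"ahler 4-manifolds}, Math. Ann. {\bf 323} (2002), 633--666.

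\bibitem{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon, {\it The geometry of weakly self-dual K\"ahler surfaces}, Compositio Math. {\bf 135} (2003), 279--322.

\bibitem{AD} V. Apostolov and T. Dr\u{a}ghici, {\it Almost K\"ahler 4-manifolds with $J$-invariant Ricci tensor and special Weyl tensor}, arXiv:math/9911196.

\bibitem{ADK} V. Apostolov, T. Dr\u{a}ghici and D. Kotschick, {\it An integrability theorem for almost K\"ahler 4-manifolds}, C. R. Acad. Sci. Paris S\'er. I {\bf 329} (1999), 413--418.

\bibitem{ADM} V. Apostolov, T. Dr\u{a}ghici and A. Moroianu, {\it A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat. J. Math. {\bf 12} (2001), 769--789.

\bibitem{Ar} J. Armstrong, {\it On four-dimensional almost K\"ahler manifolds}, Quart. J. Math. Oxford {\bf 48} (1997), 405--415.

\bibitem{Aro} N. Aronszajn, {\it A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.

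\bibitem{BI} D. E. Blair and S. Ianu\c{s}, {\it Critical associated metrics on symplectic manifolds}, Contemp. Math. {\bf 51} (1986), 23--29.

\bibitem{DM} J. Davidov and O. Mu\v{s}karov, {\it Twistor spaces with Hermitian Ricci tensor}, Proc. Amer. Math. Soc. {\bf 109} (1990), 1115--1120.

\bibitem{Dr1} T. Dr\u{a}ghici, {\it On some 4-dimensional almost K\"ahler manifolds}, Kodai Math. J. {\bf 18} (1995), 156--168.

\bibitem{Dr2} T. Dr\u{a}ghici, {\it Almost K\"ahler 4-manifolds with $J$-invariant Ricci tensor}, Houston J. Math. {\bf 25} (1999), 133--145.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, {\it Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. {\bf 80} (1995), 251--292.

\bibitem{Ga} P. Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl., 257--288.

\bibitem{Go} S. I. Goldberg, {\it Integrability of almost Kaehler manifolds}, Proc. Amer. Math. Soc. {\bf 21} (1969), 96--100.

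\bibitem{Kim} I. Kim, {\it Almost-K\"ahler four manifolds with harmonic self-dual Weyl curvature}, arXiv:2311.16729.

\bibitem{LW} H.-V. L\^e and G. Wang, {\it Anti-complexified Ricci flow on compact symplectic manifolds}, J. Reine Angew. Math. {\bf 530} (2001), 17--31.

\bibitem{Mc} D. McDuff, {\it The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. {\bf 5} (1988), 149--160.

\bibitem{Se} K. Sekigawa, {\it On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan {\bf 39} (1987), 677--684.

\end{thebibliography}

\end{document}
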